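\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cA{{\mathcal A}} \def\cD{{\mathcal D}} \def\cF{{\mathcal F}}
\def\cH{{\mathcal H}} \def\cL{{\mathcal L}} \def\cO{{\mathcal O}}
\def\cP{{\mathcal P}} \def\cS{{\mathcal S}} \def\cV{{\mathcal V}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}}
\def\dom{{\rm dom\,}} \def\ran{{\rm ran\,}} \def\RE{{\rm Re\,}}
\def\spec{{\rm spec\,}} \def\dist{{\rm dist}}
\def\eps{\varepsilon} \def\la{\lambda}

\begin{document}

\title[Around the von Neumann--Schm\"udgen theorem]
{Around the von Neumann--Schm\"udgen theorem on dense restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
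A densely defined restriction of one unbounded self-adjoint operator may retain almost no information about its spectrum. We find what dense restrictions retain about \textit{several} operators, commuting or not. Under a finiteness condition, two closed $*$-representations without non-scalar bounded elements have unitarily equivalent restrictions to dense invariant domains if and only if no non-scalar Hermitian element is bounded from below in the first and from above in the second. This gives an \textit{exact} counterpart of Voiculescu's absorption theorem for unbounded representations. For commuting tuples with non-degenerate spectra, the only obstructions to having the same matrices are quadratic polynomials. The method also shows that the Riesz--Nevanlinna theorem fails completely in $\dR^d$, $d\ge2$: any two mutually singular measures of full support are equivalent to two measures with the same moments, for both of which the polynomials are dense in $L^2$.
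\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Int}

Our Hilbert spaces are separable. Unless we say otherwise, they are complex and infinite-dimensional, and inner products are linear in the first argument. A \textit{linear manifold} need not be closed. The orthogonal projection onto a closed subspace $\sL$ is $P_\sL$. Inequalities between symmetric operators on a common domain refer to their quadratic forms. Two measures are \textit{equivalent} if they have the same null sets.

Our starting point is the paper of Arlinski\u{\i} and Zagrebnov \cite{AZ}. Using operator ranges and parallel addition, they give a systematic construction of small dense restrictions of an unbounded operator, and refine the following results, as well as those of Van Daele \cite{Daele}.

\begin{theorem}[\cite{Neumann}, \cite{Sch83}, \cite{BN}]\label{old1}
For each unbounded self-adjoint operator $A$ there is a unitary $U$ with $\dom A\cap U\dom A=\{0\}$. Each unbounded closed symmetric operator has a closed densely defined restriction $S$ with $\dom S^2=\{0\}$.
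\end{theorem}

Behind these statements lies the question studied by von Neumann in \cite{Neumann}: \textit{how much of an unbounded operator is determined by its matrix}, or equivalently by its restriction to a dense linear manifold? For one symmetric operator with an invariant domain it was answered by Schm\"udgen \cite{Sch84}; see also \cite{Fried}. In the self-adjoint case his answer is the following.

\begin{theorem}[\cite{Sch84}]\label{old2}
Two unbounded self-adjoint operators have unitarily equivalent restrictions to dense invariant domains if and only if both are unbounded from above or both are unbounded from below.
\end{theorem}

Commutation relations, Lie algebras and multivariate moment problems involve several operators at once. Then a single unitary has to serve all of them, and inequalities between their products become obstructions. We know of no earlier version of Theorem \ref{old2} in this setting.

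If the dense domain is required to be generated by a single vector, the situation for one operator is rigid. Recall that a measure with finite moments is \textit{indeterminate} if another measure has the same moments.

\begin{theorem}[Riesz, Nevanlinna; see \cite{Riesz}, \cite{Akh}]\label{old3}
If $\mu$ is an indeterminate measure on $\dR$ and the polynomials are dense in $L^2(\mu)$, then the support of $\mu$ is discrete.
\end{theorem}

For the multivariate theory we refer to \cite{Fug}, \cite{BT}, \cite{PS}. Taking products, one gets indeterminate measures on $\dR^d$ with dense polynomials that are carried by countably many hyperplanes. We have not found an absolutely continuous example in the literature.

The main results of the present paper are these.
\begin{enumerate}
\item Theorem \ref{rep} extends Theorem \ref{old2} to representations of arbitrary countably generated $*$-algebras, under a finiteness condition. Some condition of this kind is needed (Remark \ref{need}).
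\item Many representations $\pi$ \textit{absorb} every closed $*$-representation $\rho$: the representations $\pi$ and $\pi\oplus\rho$ have unitarily equivalent dense subrepresentations (Corollary \ref{absorb}). This holds for the Schr\"odinger representation and for the regular representation of a unimodular Lie group. In contrast with Voiculescu's theorem \cite{Voi} for $C^*$-algebras, there is no error term.
\item Two commuting tuples with non-degenerate spectra agree on dense manifolds up to degree $k$ if and only if no polynomial of degree at most $2k$ separates their spectra at infinity (Theorem \ref{tuples}).
\item For $d\ge2$ Theorem \ref{old3} leaves no trace. Any two mutually singular measure classes of full support contain solutions of one and the same moment problem, both with dense polynomials (Theorem \ref{moment}).
\end{enumerate}

There are two ingredients. The first is a theorem on solving \textit{countably many quadratic equations} in a Fr\'echet space (Theorem \ref{neutral}). Its linear models are the theorems of Eidelheit \cite{Eid} and Boas \cite{Boas}. Corrections by small vectors of high energy go back to \cite{Neumann} and \cite{Sch84}. Obtaining convexity by adding mutually orthogonal vectors is familiar from essential numerical ranges, see e.g.\ \cite{MT}. The second ingredient is a back-and-forth construction of the graph of the required unitary, as a manifold that is neutral for a family of indefinite forms.

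Section \ref{Prel} contains definitions and two elementary lemmas. The two ingredients are developed in Sections \ref{s-neutral} and \ref{s-dense}. They are applied to representations in Section \ref{s-rep} and to self-adjoint and symmetric operators in Section \ref{s-op}. Section \ref{s-mom}, on the moment problem, uses only the first ingredient.

\section{Preliminaries}\label{Prel}

\subsection{Families of operators}
Let $\cO$ be a complex vector space of at most countable dimension with a distinguished element $1$. An \textit{$\cO$-family} $\pi$ consists of a dense linear manifold $\cD_\pi$ in a Hilbert space $\cH_\pi$ and of operators $\pi(a):\cD_\pi\to\cH_\pi$, depending linearly on $a\in\cO$, with $\pi(1)x=x$. The family is \textit{closed} if $\cD_\pi$ is complete for the seminorms $\|\pi(a)x\|$. In that case $\cD_\pi$ is a separable Fr\'echet space.

If $\cO$ is a unital $*$-algebra, $\cD_\pi$ is invariant, $\pi$ is multiplicative and $(\pi(a)x,y)=(x,\pi(a^*)y)$, then $\pi$ is a \textit{$*$-representation} \cite{Sch90}.

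We call two $\cO$-families \textit{densely equivalent}, and write $\pi\approx\rho$, if there are a unitary $U:\cH_\pi\to\cH_\rho$ and a linear manifold $\cD\subset\cD_\pi$, dense in $\cH_\pi$, such that
\begin{equation}\label{equiv}
U\cD\subset\cD_\rho,\qquad U\pi(a)x=\rho(a)Ux\quad(a\in\cO,\ x\in\cD).
\end{equation}
Choosing an orthonormal basis of $\cH_\pi$ inside $\cD$, we see that $\pi$ and $\rho$ then have the same matrices in suitable orthonormal bases. For $*$-representations one may replace $\cD$ by the span of the manifolds $\pi(a)\cD$, so $\cD$ can be taken invariant. The relation $\approx$ is not transitive, as Theorem \ref{old2} shows.

\subsection{Semibounded forms}
Let $X$ be a real or complex vector space. For a Hermitian form $q$ on $X$ (a symmetric bilinear form in the real case) we put $q[x]=q(x,x)$. A \textit{Hilbert seminorm} is the square root of a non-negative form.

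Given a Hilbert seminorm $p$, we call $q$ \textit{$p$-semibounded} if, for some $C\ge0$, one has $q[x]+Cp(x)^2\ge0$ on a linear manifold of finite codimension. If $V$ is a real vector space of Hermitian forms, then
\[
V_p:={\rm span}_{\dR}\{q\in V:\ q\text{ is $p$-semibounded}\}.
\]
The case $p=0$ is allowed and gives $V_0$.

Vectors $x,y$ are \textit{$V$-orthogonal} if $q(x,y)=0$ for all $q\in V$. When $\dim V<\infty$, the vectors $V$-orthogonal to a given finite set form a manifold of finite codimension.

\begin{lemma}\label{sym}
If the form $(Tx,x)$ of a symmetric operator $T$ is $\|\cdot\|$-semibounded on $\dom T$, then $T$ is bounded from below.
\end{lemma}

\begin{proof}
After adding a constant to $T$, the manifolds on which the form is negative definite have bounded dimension. Take a maximal one, with a basis $u_j$ such that $(Tu_i,u_j)=-\delta_{ij}$. For $x\in\dom T$ the vector $x'=x+\sum_j(x,Tu_j)u_j$ satisfies $(Tx',u_j)=0$ for all $j$. Hence $(Tx',x')\ge0$ by maximality, and
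\[
(Tx,x)=(Tx',x')-\sum_j|(x,Tu_j)|^2\ge-\|x\|^2\sum_j\|Tu_j\|^2.\qedhere
\]
\end{proof}

\subsection{Forms given by a spectral measure}
\begin{lemma}\label{spec}
Let $E$ be a spectral measure on $\dR^d$ and $u$ a real continuous function. Suppose that the form $\int u\,d(Ex,x)$ is defined on a linear manifold $X$ containing $\ran E(\Delta)$ for all bounded Borel sets $\Delta$, and is non-negative on a manifold of finite codimension in $X$. Then $u\ge0$ on the support of $E$, with at most finitely many exceptional points.
\end{lemma}

\begin{proof}
Any $m$ exceptional points have disjoint bounded neighbourhoods on which $u<0$. Non-zero vectors from the corresponding spectral subspaces span an $m$-dimensional manifold on which the form is negative definite. So $m$ does not exceed the codimension.
\end{proof}

\section{Main results}\label{Main}

\subsection{Common neutral vectors of countably many forms}\label{s-neutral}
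In this subsection $X$ is real or complex. For a finite-dimensional real space $V$ of Hermitian forms on $X$, with some fixed norm, define
\[
Q=Q_V:X\to V^*,\qquad Q(x)(q)=q[x].
\]
Then $Q(x+y)=Q(x)+Q(y)$ for $V$-orthogonal $x,y$. Recall that for a subspace $W\subset V$ and $t\in V^*$ the norm of $t|_W$ equals the distance from $t$ to the annihilator $W^\perp$.

\begin{lemma}\label{range}
Let $p$ be a Hilbert seminorm and let $t\in V^*$ vanish on $V_p$. Then for every $\eps>0$ and every manifold $Y\subset X$ of finite codimension there is $y\in Y$ with
\begin{equation}\label{approx}
p(y)<\eps,\qquad\|Q(y)-t\|<\eps.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_V$ be the set of all $t\in V^*$ for which \eqref{approx} is solvable for every $\eps$ and $Y$. It is a closed cone. It is also closed under addition, because the second vector can be chosen $V$-orthogonal to the first. Thus $L=K_V\cap(-K_V)$ is a subspace. Write $L=W^\perp$ with $W\subset V$. It suffices to prove that $W\subset V_p$, and we may assume $W\ne\{0\}$.

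Let $K_W\subset W^*$ be the cone constructed in the same way from $W$. We claim that every extension $t\in V^*$ of a functional $s\in K_W$ lies in $K_V$. Given $\eps$ and $Y$, choose $y_1\in Y$ with $p(y_1)<\eps$ and $\|Q_W(y_1)-s\|<\eps$. Then $\|Q(y_1)+\ell-t\|<\eps$ for some $\ell\in L$. Choose $y_2\in Y$, $V$-orthogonal to $y_1$, with $p(y_2)<\eps$ and $\|Q(y_2)-\ell\|<\eps$. The vector $y_1+y_2$ satisfies \eqref{approx} with $2\eps$, which proves the claim.

In particular, if $s$ and $-s$ belong to $K_W$, then the extensions of $s$ belong to $L$, so $s=0$. Hence the closed convex cone $K_W$ contains no line. Therefore
\[
\Omega=\{q\in W:\ s(q)>0\text{ for all }s\in K_W\setminus\{0\}\}
\]
is a non-empty open subset of $W$, and it spans $W$.

Suppose that some $q\in\Omega$ is not $p$-semibounded. For each pair $(Y,C)$, with $Y$ of finite codimension and $C\ge1$, there is $y\in Y$ such that $q[y]+Cp(y)^2<0$. Normalise it by $\|Q_W(y)\|=1$. Then $p(y)^2<\|q\|/C$. Direct the pairs by decreasing $Y$ and increasing $C$, and let $s$ be a cluster point of the net $Q_W(y)$. We have $s\in K_W$, $\|s\|=1$ and $s(q)\le0$, a contradiction. So $\Omega\subset V_p$, whence $W\subset V_p$.
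\end{proof}

\begin{lemma}\label{exact}
Assume that $V_0=\{0\}$, and let $p$ be a Hilbert seminorm. There is a constant $M$ such that for all $z\in X$ and $t\in V^*$ one can find $\eta\in X$, $V$-orthogonal to $z$, with
\[
Q(\eta)=t,\qquad p(\eta)\le M\|t\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $r=\dim V$, and let $t_0,\dots,t_r$ be the vertices of a simplex in $V^*$ containing the ball of radius $2$ about $0$. If each vertex is moved by less than $1$, the convex hull still contains the unit ball. By Lemma \ref{range} for the zero seminorm, we can choose successively pairwise $V$-orthogonal vectors $\eta_{jk}$, $0\le j,k\le r$, with $\|Q(\eta_{jk})-t_j\|<1$. Put $M=\sum_{j,k}p(\eta_{jk})$.

Being $V$-orthogonal to $z$ amounts to $r$ linear equations. So for each $j$ some vector $\eta_j=\sum_kc_{jk}\eta_{jk}$ with $\sum_k|c_{jk}|^2=1$ is $V$-orthogonal to $z$, and $\|Q(\eta_j)-t_j\|<1$. Write $t=\|t\|\sum_j\alpha_jQ(\eta_j)$ with $\alpha_j\ge0$ and $\sum_j\alpha_j=1$. Then $\eta=\sum_j(\|t\|\alpha_j)^{1/2}\eta_j$ has the required properties.
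\end{proof}

The next theorem says that, as far as a seminorm $p$ can see, only the equations coming from $p$-semibounded forms are constraints.

\begin{theorem}\label{neutral}
Let $X$ be a Fr\'echet space whose topology is given by Hilbert seminorms $p_1\le p_2\le\cdots$. Let $\cV$ be a real space of continuous Hermitian forms on $X$, of at most countable dimension, such that
\[
\cV_0=\{0\},\qquad\dim\cV_{p_n}<\infty\quad(n\ge1).
\]
Put $Z=\{z\in X:\ q[z]=0\text{ for all }q\in\cV\}$. If $p$ is a continuous Hilbert seminorm, then $\dim\cV_p<\infty$, and for every sequence $z^{(j)}$ in $X$
\[
q[z^{(j)}]\to0\ \text{ for all }q\in\cV_p
\quad\Longrightarrow\quad\dist_p(z^{(j)},Z)\to0.
\]
\end{theorem}

\begin{proof}
Discarding finitely many $p_n$ and rescaling, we may assume that $p\le p_1$. Then $\cV_p\subset\cV_{p_1}$.

Let $V\subset\cV$ be a finite-dimensional space containing $\cV_p$, and let $Z(V)=\{z:Q_V(z)=0\}$. We first show that
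\begin{equation}\label{finite}
\dist_p(z,Z(V))\le M\,\big\|Q_V(z)|_{\cV_p}\big\|^{1/2}\qquad(z\in X),
\end{equation}
with $M$ from Lemma \ref{exact}. Let $\theta=\|Q_V(z)|_{\cV_p}\|$, and choose $t\in V^*$ vanishing on $\cV_p$ with $\|Q_V(z)+t\|=\theta$. Since $V_p\subset\cV_p$, Lemma \ref{range} gives $y$, $V$-orthogonal to $z$, with $p(y)<\eps$ and $\|Q_V(z+y)\|<\theta+\eps$. Lemma \ref{exact} gives $\eta$, $V$-orthogonal to $z+y$, with $Q_V(\eta)=-Q_V(z+y)$ and $p(\eta)\le M(\theta+\eps)^{1/2}$. Then $z+y+\eta\in Z(V)$. Letting $\eps\to0$ we get \eqref{finite}.

Now exhaust $\cV$ by finite-dimensional spaces $V^1\subset V^2\subset\cdots$ with $V^n\supset\cV_{p_n}$. Let $z_1\in Z(V^1)$ and $\eps>0$. If $z_n\in Z(V^n)$, then \eqref{finite}, applied to $p_n$ and $V^{n+1}$, gives $z_{n+1}\in Z(V^{n+1})$ with $p_n(z_{n+1}-z_n)<2^{-n}\eps$. The sequence $z_n$ converges in $X$ to a point of $Z$ within $p$-distance $\eps$ of $z_1$. Consequently $\dist_p(z,Z)=\dist_p(z,Z(V^1))$ for all $z$. It remains to use \eqref{finite} for $V=V^1$.
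\end{proof}

\subsection{Unitarily equivalent dense restrictions}\label{s-dense}
Let $\pi,\rho$ be closed $\cO$-families, and let $X=\cD_\pi\oplus\cD_\rho$. For $z=x\oplus y$ and $z'=x'\oplus y'$ put
\[
az=\pi(a)x\oplus\rho(a)y,\qquad[z,z']=(x,x')-(y,y').
\]
Let $\cF$ be the complex span of the sesquilinear forms
\[
f_{a,b}(z,z')=[az,bz']\qquad(a,b\in\cO)
\]
on $X$, and let $\cF^h$ be its Hermitian part.

Fix continuous Hilbert norms $\|\cdot\|_0\ge\|\cdot\|$ on $\cD_\pi$ and $\cD_\rho$, and use the same symbol for their orthogonal sum on $X$. In all applications but one, $\|\cdot\|_0=\|\cdot\|$. For a sequence $a_j$ spanning $\cO$, the norms
\[
\|z\|_n^2=\|z\|_0^2+\sum_{j\le n}\|a_jz\|^2
\]
define the topology of $X$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] Each $\|\cdot\|_0$-semibounded form in $\cF^h$ is a real multiple of $[\cdot,\cdot]$.
\item[(C2)] For each $n$, the $\|\cdot\|_n$-semibounded forms in $\cF^h$ span a finite-dimensional space.
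\item[(C3)] If $f\in\cF$ satisfies $|f(z,z')|\le C\|z\|_n\|z'\|_0$ for some $C,n$ and for all $z,z'$ in a manifold of finite codimension, then $f=f_{a,1}$ for some $a\in\cO$.
\end{enumerate}

\begin{theorem}\label{dense}
If {\rm(C1)--(C3)} hold, then $\pi\approx\rho$. Moreover, $\cD$ and $U\cD$ in \eqref{equiv} can be chosen $\|\cdot\|_0$-dense in $\cD_\pi$ and $\cD_\rho$. The unitaries $U$ obtained in this way are strongly dense in the set of all unitaries $\cH_\pi\to\cH_\rho$.
\end{theorem}

\begin{proof}
\textit{Step 1: tuples.} Let $F=(f_{ij})$ be a $k\times k$ matrix over $\cF$ with $f_{ji}(z,z')=\overline{f_{ij}(z',z)}$. It defines a Hermitian form on $X^k$ by
\[
q_F[(z_1,\dots,z_k)]=\sum_{i,j}f_{ij}(z_i,z_j),
\]
and this form determines $F$. Let $\cV^k$ be the real space of all such forms. The set of its common neutral vectors is
\[
Z_k=\{(z_1,\dots,z_k):\ [az_i,bz_j]=0\text{ for all }a,b\in\cO\text{ and all }i,j\}.
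\]

Suppose that $q_F$ is semibounded with respect to $(\sum_i\|z_i\|_n^2)^{1/2}$, where $n\ge0$. Restricting it to the tuples $(c_1z,\dots,c_kz)$, we see that $\sum c_i\bar c_jf_{ij}$ is $\|\cdot\|_n$-semibounded for every $c\in\dC^k$. By polarisation and (C2), all entries of $F$ lie in a finite-dimensional space depending only on $n$. For $n=0$ they are multiples of $[\cdot,\cdot]$, by (C1).

If $q_F$ is non-negative on a manifold of finite codimension, then so is each form $\sum c_i\bar c_jf_{ij}$. The form $[\cdot,\cdot]$ takes both signs on every such manifold, so all these forms vanish and $F=0$. Thus Theorem \ref{neutral} applies to $X^k$ and $\cV^k$.

\textit{Step 2: adding a vector.} Let $(z_1,\dots,z_k)\in Z_k$, where $k\ge0$ and $z_i=x_i\oplus y_i$. Let $x\in\cD_\pi$, $n\ge1$ and $\eps>0$. We claim that there is $(z_1',\dots,z'_{k+1})\in Z_{k+1}$ with
\begin{equation}\label{extend}
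\|z_i'-z_i\|_n<\eps\quad(i\le k),\qquad\|x'_{k+1}-x\|_0<\eps,
\end{equation}
where $x'_{k+1}$ is the first component of $z'_{k+1}$.

On $X^{k+1}$ consider the norm
\[
p(w)^2=\sum_{i\le k}\|w_i\|_n^2+\|w_{k+1}\|_0^2,
\]
and let $q_F+Cp^2\ge0$ on a manifold of finite codimension. By (C1), $f_{k+1,k+1}$ is a real multiple of $[\cdot,\cdot]$. Apply the Cauchy--Schwarz inequality for $q_F+Cp^2$ to two tuples, one having only the entry $z$ in place $i\le k$, the other only the entry $z'$ in place $k+1$. For $z,z'$ in a manifold of finite codimension in $X$ we obtain
\begin{align*}
|f_{i,k+1}(z,z')|^2&\le\big(f_{ii}[z]+C\|z\|_n^2\big)\big(f_{k+1,k+1}[z']+C\|z'\|_0^2\big)\\
&\le C'\|z\|_m^2\|z'\|_0^2
\end{align*}
with suitable $m$ and $C'$. By (C3), $f_{i,k+1}=f_{a,1}$ for some $a$.

The space $\cV^{k+1}_p$ is finite-dimensional. Hence there is a finite-dimensional $\cO_0\subset\cO$ such that every $q\in\cV^{k+1}_p$ satisfies
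\begin{equation}\label{shape}
q[(z_1,\dots,z_k,z)]=2\RE\sum_{i\le k}[b_iz_i,z]+c\,[z,z]\qquad(z\in X)
\end{equation}
with some $b_i\in\cO_0$ and $c\in\dR$. The remaining terms vanish because $(z_1,\dots,z_k)\in Z_k$.

Let $\sL$ and $\sM$ be the finite-dimensional spans of the vectors $\pi(b)x_i$ and $\rho(b)y_i$, respectively, where $b\in\cO_0$ and $i\le k$. By the definition of $Z_k$, the rule $\pi(b)x_i\mapsto\rho(b)y_i$ defines a unitary $U_0:\sL\to\sM$. Choose $y\in\cH_\rho$ with
\[
P_\sM y=U_0P_\sL x,\qquad\|y\|=\|x\|.
\]
The right-hand side of \eqref{shape} is continuous in $z\in\cH_\pi\oplus\cH_\rho$ and vanishes at $z=x\oplus y$. Take $y^{(j)}\in\cD_\rho$ converging to $y$ in $\cH_\rho$. By Theorem \ref{neutral}, the $p$-distance from $(z_1,\dots,z_k,x\oplus y^{(j)})$ to $Z_{k+1}$ tends to zero. This proves \eqref{extend}. In the same way one can approximate a prescribed vector of $\cD_\rho$ by the second component of $z'_{k+1}$.

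\textit{Step 3: the limit.} Fix countable $\|\cdot\|_0$-dense subsets of $\cD_\pi$ and $\cD_\rho$. List their elements as $u_1,u_2,\dots$, each infinitely often. Start from any tuple in some $Z_k$, possibly the empty one. At the $n$-th stage apply Step 2 to $u_n$, with the norm $\|\cdot\|_n$ and accuracy $2^{-n}\eps$.

The $i$-th entries of the resulting tuples converge in $X$ to a vector $z_i=x_i\oplus y_i$, and $[az_i,bz_j]=0$ for all $a,b,i,j$. For the entry added at stage $n$, the relevant component of the limit is within $2^{1-n}\eps$ of $u_n$ in the norm $\|\cdot\|_0$. Hence $\{x_i\}$ and $\{y_i\}$ are $\|\cdot\|_0$-dense in $\cD_\pi$ and $\cD_\rho$.

The rule $\pi(a)x_i\mapsto\rho(a)y_i$ preserves inner products. It therefore extends to a unitary $U:\cH_\pi\to\cH_\rho$, and \eqref{equiv} holds with $\cD={\rm span}\{x_i\}$.

\textit{Step 4: strong density.} Let $W:\cH_\pi\to\cH_\rho$ be unitary and $e_1,\dots,e_k\in\cH_\pi$. Approximate the vectors $e_i\oplus We_i$, in the Hilbert space norm, by elements of $X$. Since $[e_i\oplus We_i,e_j\oplus We_j]=0$, the case $n=0$ of Step 1 and Theorem \ref{neutral} show that $Z_k$ contains tuples arbitrarily close to $(e_i\oplus We_i)_{i\le k}$ in that norm. Starting Step 3 from such a tuple with small $\eps$, we make all $\|Ue_i-We_i\|$ as small as we wish.
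\end{proof}

\subsection{Applications to $*$-representations}\label{s-rep}
Let $\cA$ be a countably generated unital $*$-algebra. A \textit{weight} is an element $s=1+\sum_jb_j^*b_j$, the sum being finite. For two $*$-representations $\pi,\rho$ put
\[
\cS(s)=\{v=v^*\in\cA:\ \pi(v)\ge-C\pi(s),\ \rho(v)\le C\rho(s)\text{ for some }C\ge0\}.
\]
Thus $\cS(1)$ consists of the Hermitian elements that are bounded from below in $\pi$ and from above in $\rho$.

\begin{theorem}\label{rep}
Let $\pi,\rho$ be closed $*$-representations of $\cA$ such that
\begin{equation}\label{fin}
\dim{\rm span\,}\cS(s)<\infty\quad\text{for every weight }s.
\end{equation}
If $\cS(1)=\dR1$, then $\pi$ and $\rho$ have unitarily equivalent restrictions to dense invariant domains. If $\pi(v)$ is unbounded for every Hermitian $v\notin\dR1$, then the condition $\cS(1)=\dR1$ is also necessary.
\end{theorem}

\begin{proof}
Take $\cO=\cA$. Since $f_{a,b}=f_{b^*a,1}$, condition (C3) is automatic, and $\cF^h$ consists of the forms $f_{v,1}$ with $v=v^*$. We have $\|x\oplus y\|_n^2=(\pi(s)x,x)+(\rho(s)y,y)$ for a weight $s$, with $s=1$ when $n=0$.

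Let $f_{v,1}$ be $\|\cdot\|_n$-semibounded. Restrict it to $\cD_\pi$ and to $\cD_\rho$ and apply Lemma \ref{sym}. For some $C$ the operators $\pi(Cs+v)$ and $\rho(Cs-v)$ are then bounded from below, so $v\in\cS(s)$. This gives (C1) and (C2), and Theorem \ref{dense} applies.

Conversely, let \eqref{equiv} hold and $v\in\cS(1)$. Then $|(\pi(v)x,x)|\le C\|x\|^2$ on the dense manifold $\cD$. So $\pi(v)$ is bounded on $\cD$ and, being symmetric, on $\cD_\pi$.
\end{proof}

\begin{corollary}[absorption]\label{absorb}
Let $\pi$ be a closed $*$-representation of $\cA$ in which only the scalars act as bounded operators. Suppose that for every weight $s$ the Hermitian elements $v$ with $-\pi(s)\le\pi(v)\le\pi(s)$ span a finite-dimensional space. Then
\[
\pi\approx\pi\oplus\rho
\]
for every closed $*$-representation $\rho$ of $\cA$, finite-dimensional ones included.
\end{corollary}

\begin{proof}
For the pair $\pi$, $\pi\oplus\rho$, every $v\in\cS(s)$ satisfies $\pm\pi(v)\le C\pi(s)$ for some $C$.
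\end{proof}

No integrability or positivity assumption is made on $\rho$ here.

The hypotheses are easy to check through symbols. Let $\cA$ be the Weyl algebra with $d$ degrees of freedom, or the complex enveloping algebra of a finite-dimensional real Lie algebra $\mathfrak g$. Let $\cA_m$ be its usual filtration. The symbol $\sigma_m(v)$ of $v\in\cA_m$ is a homogeneous polynomial of degree $m$ on $\dR^{2d}$ or on $\mathfrak g^*$. It vanishes exactly for $v\in\cA_{m-1}$, and we normalise it to be real for $v=v^*$.

Let $\Sigma(\pi)$ be the set of points $\xi$ for which there are unit vectors $x_k\in\cD_\pi$ and numbers $t_k\to\infty$ such that
\begin{equation}\label{symbol}
t_k^{-m}(\pi(v)x_k,x_k)\to\sigma_m(v)(\xi)\qquad(m\ge0,\ v\in\cA_m).
\end{equation}

\begin{corollary}\label{lie}
Let $\pi,\rho$ be closed $*$-representations of such an algebra. If no non-zero polynomial vanishes on $\Sigma(\pi)\cap\Sigma(\rho)$, then $\pi\approx\rho$. In particular, if no non-zero polynomial vanishes on $\Sigma(\pi)$, then $\pi\approx\pi\oplus\rho$ for all $\rho$.
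\end{corollary}

\begin{proof}
Let $v\in\cS(s)$ have degree $m>\deg s$. By \eqref{symbol}, $\sigma_m(v)\ge0$ on $\Sigma(\pi)$ and $\sigma_m(v)\le0$ on $\Sigma(\rho)$. Hence $\sigma_m(v)=0$, a contradiction. So $\cS(s)\subset\cA_{\deg s}$, and Theorem \ref{rep} applies. Finally, $\Sigma(\pi\oplus\rho)\supset\Sigma(\pi)$.
\end{proof}

\begin{remark}
In each of the following cases $\Sigma(\pi)$ is the whole space. Group representations are differentiated on their spaces of smooth vectors.

(a) \textit{The Schr\"odinger representation} on the Schwartz space. In \eqref{symbol} take the phase-space translates of a fixed unit vector by $t_k\xi$. Thus the Schr\"odinger representation absorbs every closed representation of the canonical commutation relations. In particular, the matrices of position and momentum do not determine the multiplicity in the Stone--von Neumann theorem.

(b) \textit{The representation on $L^2(\Lambda\backslash G)$}, where $G$ is a connected unimodular Lie group of positive dimension and $\Lambda$ is any discrete subgroup. Take $\varphi e^{it\psi}$, where $\psi$ is real with differential $\xi$ at the base point and $\varphi$ is a normalised bump function at that point. Let $t\to\infty$, then shrink the support of $\varphi$, and pass to a diagonal sequence. So for a fixed $G$ all these representations are densely equivalent, whatever their spectra.

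(c) \textit{Any unitary representation of $SU(2)$ with unbounded spins.} For $\xi\ne0$ take highest weight vectors, for the axis $\xi$, of spins $j_k\to\infty$, and put $t_k=j_k/|\xi|$. Formula \eqref{symbol} is immediate on the Poincar\'e--Birkhoff--Witt basis. So any two such representations are densely equivalent, even if they have no irreducible component in common.
\end{remark}

\begin{remark}\label{need}
Condition \eqref{fin} cannot be omitted. Let $A,B\ge0$ be unbounded self-adjoint operators. Represent the polynomials in two variables by the pairs $(A,e^A)$ and $(B,e^B)$ on $\bigcap_n\dom e^{nA}$ and $\bigcap_n\dom e^{nB}$. For a non-constant real polynomial $v$ the function $v(\la,e^\la)$ tends to $+\infty$ or to $-\infty$ as $\la\to+\infty$. Hence $\cS(1)=\dR1$. However, all vectors of the two domains are entire vectors for $A$ and $B$. So \eqref{equiv} implies $Ue^{itA}=e^{itB}U$, and $A$, $B$ must be unitarily equivalent. We do not have a criterion covering all pairs for which \eqref{fin} fails.
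\end{remark}

\subsection{Applications to self-adjoint and symmetric operators}\label{s-op}
Let $A=(A_1,\dots,A_d)$ be a tuple of strongly commuting self-adjoint operators, with spectral measure $E_A$ and joint spectrum $\spec A\subset\dR^d$. Put $|A|=(\sum A_j^2)^{1/2}$. A \textit{direction at infinity} of $\spec A$ is a limit of $\la_j/|\la_j|$ with $\la_j\in\spec A$ and $|\la_j|\to\infty$.

\begin{theorem}\label{tuples}
Let $A,B$ be two such $d$-tuples and let $k\ge1$. Assume that no non-zero homogeneous polynomial of degree $2k$ vanishes at all directions at infinity of $\spec A$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] There are a unitary $U$ and a dense manifold $\cD\subset\dom|A|^k$ such that $U\cD\subset\dom|B|^k$ and $Ua(A)x=a(B)Ux$ for all $x\in\cD$ and all polynomials $a$ of degree at most $k$.
\item[(ii)] No non-constant real polynomial of degree at most $2k$ is bounded from below on $\spec A$ and from above on $\spec B$.
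\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying by a monomial, we see that the assumption holds for all degrees up to $2k$. Let $\cO$ be the space of polynomials of degree at most $k$, acting on $\dom|A|^k$ and $\dom|B|^k$. Both families are closed, and $\cF$ consists of the forms
\[
f_v(x\oplus y,x'\oplus y')=\int v\,d(E_Ax,x')-\int v\,d(E_By,y'),\qquad\deg v\le2k.
\]

(i)$\Rightarrow$(ii). Let $\deg v\le 2k$, with $v\ge0$ on $\spec A$ and $v\le C$ on $\spec B$. Since $f_v[x\oplus Ux]=0$ for $x\in\cD$, the closed operator $v(A)^{1/2}$ is bounded on $\cD$, hence bounded. So $v$ is bounded on $\spec A$. If $v$ were non-constant, its leading form would vanish at all directions at infinity, which is excluded.

(ii)$\Rightarrow$(i). Condition (C2) holds because $\dim\cF<\infty$. Condition (C1) follows from (ii) and Lemma \ref{spec}. For (C3), suppose that $f_v$ satisfies the inequality in (C3) on a manifold $Y$ of finite codimension, and that $\deg v>k$.

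The leading form of $v$ is non-zero at some direction at infinity of $\spec A$. So there are a unimodular constant $c$ and points $\la_j\in\spec A$, with disjoint neighbourhoods $\Delta_j$ of diameter at most $1$, such that
\[
\RE(cv)\ge jw_j\ \text{ on }\Delta_j,\qquad w_j:=(1+|\la_j|)^k.
\]
Choose unit vectors $e_j\in\ran E_A(\Delta_j)$. For every $J$ there are non-zero finite sums
\[
x=\sum_{j\ge J}\alpha_je_j,\qquad x'=\sum_{j\ge J}\alpha_jw_je_j
\]
such that $z=x\oplus0$ and $z'=x'\oplus0$ both lie in $Y$. Then $\RE\,cf_v(z,z')\ge J\|x'\|^2$, whereas $\|z\|_n\le C_n\|x'\|$ with $C_n$ independent of $J$. For large $J$ this is a contradiction. Hence $\deg v\le k$, which is (C3), and Theorem \ref{dense} applies.
\end{proof}

\begin{remark}
For $k=1$ the theorem says that the only obstructions to $A$ and $B$ having the same matrices are quadratic polynomials. It covers, for instance, every normal operator whose spectrum has three pairwise non-parallel directions at infinity.

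Each degree matters. Identify $\dR^2$ with $\dC$, and let $\spec A=\{\RE\la^m\ge0\}$ and $\spec B=\{\RE\la^m\le0\}$. The leading form of a polynomial violating (ii) vanishes on the $m$ lines where $\RE\la^m=0$. So (i) holds exactly when $2k<m$.
\end{remark}

For a single operator we recover Theorem \ref{old2}, together with the exact order of approximation that the common domain can achieve.

\begin{corollary}\label{half}
Let $A,B$ be self-adjoint and unbounded from above. There are a unitary $U$ and an $A$-invariant manifold $\cD$ such that $UA=BU$ on $\cD$ and, for all $0\le\alpha<1/2$, $\cD$ is a core for $|A|^\alpha$ and $U\cD$ is a core for $|B|^\alpha$. For $A,B\ge0$ this is possible with $\alpha=1/2$ only if $A$ and $B$ are unitarily equivalent.
\end{corollary}

\begin{proof}
Represent $\dC[\la]$ on $\bigcap_n\dom A^n$ and $\bigcap_n\dom B^n$. Let
\[
w(\la)=1+\frac{(1+|\la|)^{1/2}}{\log(e+|\la|)},\qquad\|x\oplus y\|_0^2=\|w(A)x\|^2+\|w(B)y\|^2.
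\]
Condition (C3) is automatic. By Lemma \ref{spec}, a real polynomial $v$ whose form is $\|\cdot\|_0$-semibounded satisfies $v\ge-Cw^2$ along one sequence tending to $+\infty$, and $v\le Cw^2$ along another. Since $w^2=o(\la)$, the polynomial is constant. This is (C1). The same argument bounds the degree of $v$ in (C2). Now apply Theorem \ref{dense}.

For $\alpha=1/2$, the closed forms of $A$ and $U^*BU$ agree on a common core, so they coincide.
\end{proof}

\begin{remark}
Invariant domains are not needed. \textit{Any two closed symmetric operators $A,B$ that are unbounded from above have unitarily equivalent dense restrictions.} Take $\cO={\rm span}\{1,s\}$ with $\pi(s)=A$ and $\rho(s)=B$. Then $\cF$ consists of the forms
\[
f=\alpha[sz,sz']+\beta[sz,z']+\gamma[z,z'].
\]
If $\alpha\ne0$, the hypothesis of (C1) or of (C3) makes $A$ or $B$ bounded on a manifold of finite codimension in its domain. The domain is then closed and the operator is bounded, which is excluded. If $\alpha=0$ and $\beta\ne0$ in (C1), then $A$ or $B$ is bounded from above by Lemma \ref{sym}, which is also excluded. So Theorem \ref{dense} applies.

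Consequently, any property inherited by dense restrictions and invariant under unitary equivalence can be transferred from one example to a restriction of any operator unbounded on the same side. For instance, Chernoff's single symmetric operator whose square has trivial domain \cite{Chern} yields the second assertion of Theorem \ref{old1}, the one refined in \cite{AZ}.
\end{remark}

\subsection{Beyond the Riesz--Nevanlinna theorem}\label{s-mom}
In this subsection all functions are real. We write $\cP$ for the real polynomials on $\dR^d$, $\cP_m$ for those of degree at most $m$, and $\langle\la\rangle=(1+|\la|^2)^{1/2}$. We fix a non-empty open cone $\Gamma\subset\dR^d$.

\begin{theorem}\label{moment}
Let $d\ge2$, and let $\mu,\nu$ be mutually singular $\sigma$-finite Borel measures on $\dR^d$ whose supports contain $\Gamma$. Then there are probability measures $\mu'$ and $\nu'$, equivalent to $\mu$ and $\nu$ respectively, such that
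\begin{enumerate}
\item all moments of $\mu'$ and $\nu'$ are finite and coincide;
\item the polynomials are dense both in $L^2(\mu')$ and in $L^2(\nu')$.
\end{enumerate}
\end{theorem}

The proof needs polynomials that are small along many directions at infinity. Call $\Phi\in\cP$ \textit{admissible of degree $N$} if its leading form $r$ is a product of $N$ pairwise non-proportional real linear forms whose kernels meet $\Gamma$. Such products exist for every $N$ because $d\ge2$.

\begin{lemma}\label{poly}
Let $\Phi$ be admissible of degree $N>n$. If $v\in\cP$ and $|v|\le C(\langle\la\rangle^{2n}+\Phi^2)$ on $\Gamma$, then
\[
v\in\cP_{2n}+\Phi\,\cP_n+\dR\,\Phi^2.
\]
\end{lemma}

\begin{proof}
For $c=0,1$ let $S_c=\{\la\in\Gamma:\Phi(\la)=c\langle\la\rangle^n\}$. We first show:

\smallskip
$(*)$ \textit{If $u\in\cP$ has degree $m$ and $u=O(\langle\la\rangle^l)$ on $S_c$ with $l<m$, then $r$ divides the leading form $u_m$ of $u$.}
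\smallskip

Let $\omega\in\Gamma$ lie on exactly one of the $N$ hyperplanes. Then $r$ has opposite signs at the ends of arbitrarily short segments in $\Gamma$ through $\omega$. As $t\to\infty$, the functions $t^{-N}(\Phi(t\la)-c\langle t\la\rangle^n)$ converge to $r(\la)$. By the intermediate value theorem there are $t_j\to\infty$ and $\omega_j\to\omega$ with $t_j\omega_j\in S_c$. Hence
\[
u_m(\omega)=\lim_jt_j^{-m}u(t_j\omega_j)=0.
\]
Such points $\omega$ fill a non-empty open part of each hyperplane. So each linear factor of $r$ divides $u_m$, and $(*)$ follows.

On $S_0$ we have $v=O(\langle\la\rangle^{2n})$. As long as the degree exceeds $2n$, $(*)$ allows us to lower it by subtracting a multiple of $\Phi$, which does not change the values on $S_0$. Thus $v=v_0+\Phi v_1$ with $v_0\in\cP_{2n}$.

The bound on the open cone $\Gamma$ gives $\deg v\le2N$, so $\deg v_1\le N$. On $S_1$ we have $\Phi v_1=O(\langle\la\rangle^{2n})$, that is, $v_1=O(\langle\la\rangle^n)$. By $(*)$ we can write $v_1=\kappa\Phi+v_2$ with $\kappa\in\dR$ and $\deg v_2<N$. Again $v_2=O(\langle\la\rangle^n)$ on $S_1$. Since $r$ divides no non-zero form of degree less than $N$, $(*)$ gives $v_2\in\cP_n$.
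\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Passing to equivalent measures, we may assume that $\mu$ and $\nu$ are finite and have all moments. Put $\tau=\mu+\nu$. By mutual singularity $L^2(\tau)=L^2(\mu)\oplus L^2(\nu)$, and we write $f=f_+\oplus f_-$ accordingly.

Let $X$ be the Fr\'echet space of all $f\in L^2(\tau)$ with $\|f\|_n:=\|\langle\la\rangle^nf\|<\infty$ for every $n$. Let $\cV$ consist of the forms
\[
q_v[f]=\int vf_+^2\,d\mu-\int vf_-^2\,d\nu,\qquad v\in\cP.
\]
Let $w\ge0$ be a polynomial. If $q_v$ is semibounded with respect to $(\int wf^2d\tau)^{1/2}$, then Lemma \ref{spec}, applied to $\mu$ and to $\nu$, gives
\begin{equation}\label{dominate}
|v|\le Cw\quad\text{on }\Gamma.
\end{equation}
For $w=0$ this forces $v=0$, and for $w=\langle\la\rangle^{2n}$ it forces $v\in\cP_{2n}$. So Theorem \ref{neutral} applies. The set $Z$ of common neutral vectors is non-empty and closed in $X$, hence a Baire space.

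We shall show that for $h\in L^2(\mu)$ of bounded support and for $\delta>0$ the open set
\[
G(h,\delta)=\{f\in Z:\ \|\Phi f_+-h\|<\delta\text{ for some }\Phi\in\cP\}
\]
is dense in $Z$. The same then holds for $\nu$, by symmetry. By Baire's theorem there is $f\in Z$ such that $\cP f_+$ is dense in $L^2(\mu)$ and $\cP f_-$ is dense in $L^2(\nu)$. In particular $f_+\ne0$ $\mu$-a.e.\ and $f_-\ne0$ $\nu$-a.e. After normalisation, $\mu'=f_+^2\mu$ and $\nu'=f_-^2\nu$ are the required measures.

So fix $f^0\in Z$, $n\ge1$ and $\eps>0$, and a ball $B$ outside which $h$ vanishes.

\textit{Step 1: bounded support.} There is $g\in X$ of bounded support such that
\begin{equation}\label{g}
\|g-f^0\|_n<\eps,\qquad g\ne0\ \ \tau\text{-a.e.\ on }B,\qquad q_v[g]=0\ \ (v\in\cP_{2n}).
\end{equation}
Indeed, let $X_B$ be the space of functions in $X$ that have bounded support and vanish on $B$. Let $V=\{q_v:v\in\cP_{2n}\}$. By Lemma \ref{spec}, no non-zero form of $V$ is non-negative on a manifold of finite codimension in $X_B$. So Lemma \ref{exact} applies to $X_B$, $V$ and $\|\cdot\|_n$.

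Choose $g^0$ of bounded support, non-zero a.e.\ on $B$, and very close to $f^0$ in $\|\cdot\|_n$. Then $Q_V(g^0)$ is as small as we wish. Lemma \ref{exact} provides $\eta\in X_B$ of small norm $\|\eta\|_n$, with $Q_V(\eta)=-Q_V(g^0)$, which is $V$-orthogonal to the part of $g^0$ outside $B$, and hence to $g^0$. Put $g=g^0+\eta$.

\textit{Step 2: choice of the polynomial.} By \eqref{g}, the rule $vg_+\mapsto vg_-$ defines an isometry $U_0$ of $\sL=\cP_ng_+$ onto $\cP_ng_-$. Put $h'=U_0P_\sL h$ and $H=h\oplus h'$. Then $\|h'\|\le\|h\|$, the function $H$ vanishes wherever $g$ does, and
\begin{equation}\label{constraint}
(H_+,vg_+)=(H_-,vg_-)\qquad(v\in\cP_n).
\end{equation}
The measure $g^2\tau$ has compact support. Hence $\cP g$ is dense in the space of those functions of $L^2(\tau)$ that vanish wherever $g$ does.

The relations \eqref{constraint} are finitely many continuous linear conditions. So $H$ can be approximated by elements of $\cP g$ that satisfy them exactly. In other words, the space
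\[
\cL=\{\Phi\in\cP:\ q_{\Phi v}[g]=0\text{ for all }v\in\cP_n\}
\]
contains a polynomial $\Phi_0$ with $\|\Phi_0g-H\|<\eps$.

As $\cL$ has finite codimension, $\cP=\cL+\cP_{N_0}$ for some $N_0$. Hence for $N>\max(N_0,n,\deg\Phi_0)$ the space $\cL$ contains an admissible polynomial of degree $N$. Adding a small non-zero multiple of it to $\Phi_0$, we obtain an admissible $\Phi\in\cL$ of degree $N$ with
\[
\|\Phi g-H\|<\eps.
\]

\textit{Step 3: balancing $\Phi^2$.} Let $\gamma=q_{\Phi^2}[g]=\|\Phi g_+\|^2-\|\Phi g_-\|^2$. Since $\big|\|\Phi g_+\|-\|h\|\big|<\eps$ and $\|\Phi g_-\|<\|h\|+\eps$, we have
\begin{equation}\label{gamma}
-\gamma\le4\eps(\|h\|+\eps).
\end{equation}
Choose $\omega\in\Gamma$ at which the leading form of $\Phi$ does not vanish. For large $j$ the unit ball centred at $j\omega$ lies in $\Gamma$ and misses the support of $g$, and $|\Phi|\ge cj^N$ on it, with $c>0$.

Let $b_j$ be a multiple of the indicator of this ball, placed in $L^2(\nu)$ if $\gamma\ge0$ and in $L^2(\mu)$ if $\gamma<0$, and normalised by $\|\Phi b_j\|^2=|\gamma|$. Then $\|b_j\|_n=O(j^{n-N})\to0$. Since the supports are disjoint, \eqref{g} and $\Phi\in\cL$ give
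\begin{align*}
&q_{\Phi^2}[g+b_j]=0,\\
&|q_v[g+b_j]|\le C_v\|b_j\|_n^2\to0&&(v\in\cP_{2n}),\\
&|q_{\Phi v}[g+b_j]|\le C_v\|\Phi b_j\|\,\|b_j\|_n\to0&&(v\in\cP_n).
\end{align*}

\textit{Step 4: the remaining equations.} Let $p(f)^2=\|f\|_n^2+\|\Phi f\|^2$. By \eqref{dominate} and Lemma \ref{poly}, the space $\cV_p$ is contained in the span of the forms listed in Step 3. So $\dist_p(g+b_j,Z)\to0$ by Theorem \ref{neutral}.

Choose $j$ and $f\in Z$ with $\|b_j\|_n<\eps$ and $p(f-g-b_j)<\eps$. Using \eqref{gamma} we get
\[
\|f-f^0\|_n<3\eps,\qquad\|\Phi f_+-h\|<2\eps+2\sqrt{\eps(\|h\|+\eps)}.
\]
For small $\eps$ we have $f\in G(h,\delta)$. As $f^0$, $n$ and $\eps$ were arbitrary, $G(h,\delta)$ is dense in $Z$.
\end{proof}

\begin{corollary}
For $d\ge2$, every $\sigma$-finite Borel measure on $\dR^d$ whose support contains a non-empty open cone is equivalent to an indeterminate probability measure for which the polynomials are dense in $L^2$. In particular, there is such a measure with an almost everywhere positive density on $\dR^d$.
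\end{corollary}

\begin{proof}
Take for $\nu$ the counting measure of a countable dense set containing no atom of $\mu$.
\end{proof}

\begin{remark}
Theorem \ref{moment} is sharp in three respects.

(a) It is false for $d=1$, by Theorem \ref{old3}.

(b) The space $L^2$ cannot be replaced by $L^p$ with $p>2$, since density of the polynomials in such a space implies determinacy \cite{Fug}, \cite{PS}.

(c) Two measures $\mu',\nu'$ satisfying (1) and (2) can differ only on their mutually singular parts. Indeed, the identity map on polynomials extends to a unitary $U:L^2(\mu')\to L^2(\nu')$. Let $\Delta$ be a Borel set on which the two measures are equivalent. Passing to almost everywhere convergent sequences of polynomials, we see that $U1_\Delta=1$ a.e.\ on $\Delta$. Thus $\mu'(\Delta)=\|U1_\Delta\|^2\ge\nu'(\Delta)$, and equality follows by symmetry.
\end{remark}

\end{document}
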